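\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\theoremstyle{definition}\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}

\title{A Short Proof of the Limit Laws for Vertex Degrees\\ in Planar Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collet, Drmota and Klausner determined the asymptotic number of rooted planar maps whose vertex degrees lie in an arbitrary set $D$, and showed that the degree counts satisfy a central limit theorem in $\ell^2$. We give a short proof that covers all sets $D$ at once, finite or infinite, with or without odd elements. Beyond the bijection with mobiles, it uses one residue integral, Laplace's method and the uniform boundedness principle. We also correct the period in the statement when $\gcd(D)$ is odd and larger than $1$.
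\end{abstract}

\section{Introduction and Results}

A \emph{planar map} is a connected multigraph, loops allowed, drawn on the sphere without crossings and considered up to orientation-preserving homeomorphism. It is \emph{rooted} if one edge is marked and given a direction. Tutte \cite{Tutte} found that the number of rooted planar maps with $n$ edges is
\[
\frac{2\cdot 3^n\,(2n)!}{n!\,(n+2)!}\sim\frac{2}{\sqrt\pi}\,n^{-5/2}\,12^n .
\]
Collet, Drmota and Klausner \cite{CDK16,CDK19} showed that the exponent $-5/2$ survives every non-trivial restriction of the vertex degrees, and that the degree counts are asymptotically Gaussian. Our aim is a short proof of their result.

\begin{thm}\label{Th1}
Let $D$ be a finite or infinite set of positive integers with $D\not\subseteq\{1,2\}$. Put $d=\gcd(D)/2$ if $\gcd(D)$ is even, and $d=\gcd(D)$ if it is odd. Let $M_{D,n}$ be the number of rooted planar maps with $n$ edges and all vertex degrees in $D$. Let $X_n^{(k)}$ be the number of vertices of degree $k$ in a uniformly chosen such map, and let $\X_n=(X_n^{(k)})_{k\in D}$.

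There are positive constants $c_D$, $\rho_D$ and $\mu_k$ $(k\in D)$ such that, as $n\to\infty$ through the multiples of $d$,
\begin{equation}\label{eqcount}
M_{D,n}\sim c_D\,n^{-5/2}\rho_D^{-n},
\end{equation}
$\E X_n^{(k)}\sim\mu_k n$ for every $k\in D$, and
\[
\Z_n=\frac{\X_n-\E\X_n}{\sqrt n}
\]
converges weakly in $\ell^2$ to a centered Gaussian random variable.
\end{thm}

The degrees of a map add up to $2n$, so $M_{D,n}=0$ unless $d\mid n$. In \cite{CDK16,CDK19} the period is taken to be $1$ whenever $D$ has an odd element. This agrees with our $d$ unless $\gcd(D)$ is odd and larger than $1$, and in that case it has to be corrected: for $D=\{3\}$ there are no maps unless $3\mid n$. Periodicity for Boltzmann maps is also studied in \cite{Ste}.

Duality exchanges vertices and faces, and preserves degrees and the number of edges. From Section~\ref{sec2} on we therefore restrict and count \emph{face} degrees.

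Before \cite{CDK16}, Bender and Canfield \cite{BC} had proved \eqref{eqcount} for sets of even numbers. Central limit theorems were known for Eulerian maps \cite{DGM} and for a single degree in unrestricted maps \cite{DP}. Recent work treats pattern counts and other classes of maps \cite{DS,Hainzl}.

The only earlier proof for general $D$ that we know is the one outlined in \cite{CDK16} and expanded in \cite{CDK19}. It handles even and general sets $D$ in turn. It takes square-root singularities from the theory of positive systems \cite{Drmota}, integrates the singular expansions to remove a marked vertex, and applies singularity analysis. For the central limit theorem it passes to analytic functions of infinitely many variables and adapts a tightness criterion of \cite{DGM}, which imposes eleven conditions on partial derivatives. We start from the same bijection but need none of these tools, for three reasons.
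\begin{itemize}
\item An exact identity removes the marked vertex before any analysis is done. This identity is known \cite{BC,BMJ}, and we rederive it from mobiles in a few lines.
\item One elementary inequality for a random walk places the critical point inside the domain of convergence, for every $D$. The asymptotics then come from a one-dimensional Laplace integral.
\item We study only one linear statistic $\sum_k\theta_kX_n^{(k)}$ at a time, but allow $\theta_k$ to grow linearly in $k$. The uniform boundedness principle then gives tightness in $\ell^2$ with no further estimate.
\end{itemize}

Section~\ref{sec2} derives the exact identity. Section~\ref{sec3} proves \eqref{eqcount}, together with a version that carries one parameter. Section~\ref{sec4} deduces the remaining assertions of Theorem~\ref{Th1}.

\section{Mobiles}\label{sec2}

Our only combinatorial input is the bijection of Bouttier, Di Francesco and Guitter \cite{BDFG}, in the form given in \cite{CFKS,CF}.

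\begin{definition}
A \emph{mobile} is a plane tree with black and white vertices in which no two white vertices are adjacent, and each black vertex carries as many \emph{legs} as it has white neighbors. Legs are dangling half-edges and do not count as edges. The \emph{degree} of a black vertex counts both its edges and its legs. A mobile is \emph{rooted} if one edge is marked and given a direction.
\end{definition}

\begin{thm}[\cite{BDFG,CFKS,CF}]\label{Th2}
For $n\ge1$, rooted planar maps with $n$ edges and a marked vertex are in bijection with rooted mobiles with $n$ edges. Faces of degree $k$ correspond to black vertices of degree $k$, and unmarked vertices correspond to white vertices.
\end{thm}

Let $M_n$ be the generating polynomial of rooted planar maps with $n$ edges, with weight $t$ per vertex and $x_k$ per face of degree $k$. Put $p=w+s+r/w$ and
\[
\varphi(s,r)=\sum_{k\ge1}x_k\,[w^0]\,p^{k-1},\qquad
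\psi(s,r)=\sum_{k\ge1}x_k\,[w^{-1}]\,p^{k-1}.
\]
The symmetry $w\mapsto r/w$ gives $[w^{-1}]p^m=r\,[w^1]p^m$. Consequently
\begin{equation}\label{eqAB}
\varphi_s=\psi_r=A,\qquad \varphi_r=B,\qquad \psi_s=rB,
\end{equation}
where $A=\sum_{k\ge2}(k-1)x_k[w^0]p^{k-2}$ and $B=\sum_{k\ge2}(k-1)x_k[w^1]p^{k-2}$.

\begin{pro}\label{Pro1}
Let $S$ and $R$ be the formal power series in $z$ defined by
\begin{equation}\label{eqSR}
S=z\,\varphi(S,R),\qquad R=z\,\bigl(t+\psi(S,R)\bigr).
\end{equation}
Then
\begin{equation}\label{eqexact}
R^2+2RS^2=t^2z^2+\sum_{n\ge1}(n+1)M_n\,z^{n+2}.
\end{equation}
\end{pro}

\begin{proof}
A \emph{branch} is an edge of a mobile together with everything on one side of it. We give weight $z$ to an edge, $t$ to a white vertex and $x_k$ to a black vertex of degree $k$. Let $R$ count the branches whose retained endpoint is white. Let $S$ and $Q$ count those whose retained endpoint is black and whose discarded endpoint is black, respectively white.

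A retained white endpoint carries a sequence of $Q$-branches, so $R=zt/(1-Q)$. A retained black endpoint of degree $k$ has $k-1$ further positions. Each holds a leg, an $S$-branch or an $R$-branch, which we record by $w$, $S$ and $R/w$. Since legs and white neighbors must balance, with $p=w+S+R/w$ we have
\[
S=z\sum_k x_k[w^0]p^{k-1},\qquad Q=z\sum_k x_k[w^1]p^{k-1}.
\]
Hence $RQ=z\psi(S,R)$, and \eqref{eqSR} follows. Cutting a rooted mobile at its root edge and using Theorem~\ref{Th2}, we get
\begin{equation}\label{eqpointed}
z\sum_{n\ge1}\partial_tM_n\,z^n=S^2+2RQ=S^2+2R-2zt.
\end{equation}

By \eqref{eqAB}, differentiating \eqref{eqSR} gives
\begin{equation}\label{eqdiff}
(I-J)\binom{zS_z}{zR_z}=\binom SR,\qquad (I-J)\binom{S_t}{R_t}=\binom0z,\qquad
J=z\begin{pmatrix}A&B\\ RB&A\end{pmatrix},
\end{equation}
with $A$ and $B$ evaluated at $(S,R)$. The matrix $\left(\begin{smallmatrix}R&S\\ RS&R\end{smallmatrix}\right)$ commutes with $J$ and maps $\binom01$ to $\binom SR$. As $I-J$ is invertible, it follows that
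\begin{equation}\label{eqToda}
z^2S_z=RS_t+SR_t,\qquad z^2R_z=RS\,S_t+RR_t .
\end{equation}
Therefore $z^2\partial_z(S^2+2R)=\partial_t(R^2+2RS^2)$. By \eqref{eqpointed}, this says that the two sides of \eqref{eqexact} have the same derivative in $t$. Both sides vanish at $t=0$.
\end{proof}

\begin{remark}
For $t=1$, identity \eqref{eqexact} is part of \cite[Theorem~21]{BMJ}, in whose notation $S=2R_1$ and $R=R_2+R_1^2$. It goes back to \cite{BC}. Both papers work from Tutte's equation. The relations \eqref{eqToda} are a form of the continuum Toda equations for matrix models; compare \cite{EP}.
\end{remark}

\section{Asymptotic Enumeration}\label{sec3}

From now on $t=1$, and $x_k=0$ for $k\notin D$. We fix an element $j\ge3$ of $D$.

\subsection{Reduction to a Single Equation}

We eliminate $S$ in the usual way \cite{Drmota}. Define formal power series $\sigma$, $f$, $h$ in $z$ and $y$ by
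\begin{equation}\label{eqsigma}
\sigma=z\,\varphi(\sigma,zy),\qquad f=1+\psi(\sigma,zy),\qquad h=y^2+2y\sigma^2/z .
\end{equation}
Their coefficients are non-negative, and $f(0,y)=1$. For $Y=R/z$, Proposition~\ref{Pro1} gives $S=\sigma(z,Y)$ and
\begin{equation}\label{eqY}
Y=f(z,Y),\qquad 1+\sum_{n\ge1}(n+1)M_nz^n=h(z,Y).
\end{equation}

\begin{lmm}\label{Le1}
\textup{(a)} Every monomial $z^ny^b\prod_k x_k^{e_k}$ of $f$ or $h$ satisfies $2n=\sum_k ke_k$. In particular, $f$ and $h$ are series in $z^d$.

\textup{(b)} The series $f$ involves every $x_k$ with $k\in D$, it is not linear in $y$, and the exponents of $z$ in $f$ have greatest common divisor $d$.
\end{lmm}

\begin{proof}
The monomials $x_ks^\ell r^m$ of $\varphi$ are those with $\ell+2m=k-1$. The monomials of $\psi$ are those with $\ell+2m=k$ and $m\ge1$. By induction on $n$, every monomial of $\sigma$ satisfies $2n=1+\sum_kke_k$, and (a) follows.

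The series $\sigma$ contains $x_kz(zy)^{(k-1)/2}$ for each odd $k\in D$. So for each $k\in D$ the series $f$ contains
\[
x_k(zy)^{k/2}\quad(k\text{ even}),\qquad
x_k^2z^ky^{k-1}\quad(k\ge3\text{ odd}),\qquad
x_1^{j-2}x_jz^{j-1}y\quad(k=1).
\]
Thus every $x_k$ occurs, and for $k=j$ the degree in $y$ is at least $2$. If $1\notin D$, the listed exponents of $z$ have greatest common divisor $d$. If $1\in D$, their greatest common divisor divides both $j$ and $j-1$, so it equals $1=d$.
\end{proof}

\subsection{The Critical Point}

In this subsection $x_k=1$ for all $k\in D$.

\begin{lmm}\label{Le2}
There are $\rho>0$ and $\tau>1$ such that $f$ and $h$ converge at some point $(z_1,y_1)$ with $z_1>\rho$ and $y_1>\tau$, and
\[
f(\rho,\tau)=\tau,\qquad f_y(\rho,\tau)=1 .
\]
\end{lmm}

\begin{proof}
The fixed-point equations for $(S,R)$, for $\sigma$ and for $Y$ have non-negative coefficients, and each is solved by iteration starting from $0$. Induction and monotone convergence give the following criterion.
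\begin{itemize}
\item[$(*)$] If, for given positive values of the variables, the right-hand side maps some finite $\eta\ge0$ to a value $\le\eta$, then the solution converges there and is at most $\eta$.
\end{itemize}

\emph{Step 1: an inequality.} Let $s\ge0$, $r>0$ and $\alpha=s+2\sqrt r$. Let $(W_m)$ be the random walk from $0$ whose steps $-1,0,1$ have probabilities $\sqrt r/\alpha$, $s/\alpha$, $\sqrt r/\alpha$. Replacing $w$ by $\sqrt r\,w$ shows that
\[
r^{q/2}\,[w^q]p^m=\alpha^m\,\Prob(W_m=q)\qquad(q\in\mathbb Z).
\]
So $\varphi$ and $\psi$ converge whenever $\alpha<1$. If $D$ is finite, they are polynomials.

By symmetry and the Cauchy--Schwarz inequality,
\[
\Prob(W_{2m}=0)=\sum_{|q|\le m}\Prob(W_m=q)^2\ge\frac1{2m+1}.
\]
Conditioning on the last step gives $\Prob(W_{m+1}=0)\le\Prob(W_m\in\{0,1\})$. Hence $\Prob(W_m\in\{0,1\})\ge1/(m+2)$ for both parities of $m$, and
\begin{equation}\label{eqwalk}
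A+\sqrt r\,B=\sum_{k\in D,\,k\ge2}(k-1)\,\alpha^{k-2}\,\Prob(W_{k-2}\in\{0,1\})\ \ge\ \frac12\sum_{k\in D,\,k\ge2}\alpha^{k-2}.
\end{equation}

\emph{Step 2: $\varphi$ and $\psi$ converge beyond the critical values.} Let $\rho$ be the radius of convergence of $S+R$. It is positive, by $(*)$ with both coordinates of $\eta$ small and positive. Let $0<z<\rho$. The first system in \eqref{eqdiff} has non-negative coefficients once the $J$-term is moved to the right, and $R_z>0$. So $A$ and $B$ are finite at $(S(z),R(z))$, and the system holds numerically. Multiplying it by the row vector $(\sqrt R,1)$ gives
\[
\bigl(1-z(A+\sqrt R\,B)\bigr)\bigl(\sqrt R\,zS_z+zR_z\bigr)=\sqrt R\,S+R>0 .
\]
Together with \eqref{eqwalk}, this yields
\begin{equation}\label{eqbound}
\frac z2\sum_{k\in D,\,k\ge2}\bigl(S+2\sqrt R\bigr)^{k-2}\le z\bigl(A+\sqrt R\,B\bigr)<1\qquad(0<z<\rho).
\end{equation}
Since $R\ge z$, the term $k=j$ alone shows that $\rho$, $s_0=S(\rho)$ and $r_0=R(\rho)$ are finite. Let $z\uparrow\rho$ in \eqref{eqbound}. The sum on the left stays bounded, which forces $s_0+2\sqrt{r_0}<1$ if $D$ is infinite. In all cases, then, $\varphi$ and $\psi$ converge in a neighborhood of $(s_0,r_0)$. At this point $\rho(A+\sqrt{r_0}\,B)\le1$.

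\emph{Step 3: convergence of $f$ and $h$.} Put $\tau=Y(\rho)=r_0/\rho>1$. By Step~2 it is enough to find $z_1>\rho$, $y_1>\tau$ and $s_1\ge s_0$, arbitrarily close to these values, with $\sigma(z_1,y_1)\le s_1$. If all elements of $D$ are even, then $\varphi(0,r)=0$, so $\sigma=0$ and this is trivial.

Otherwise $s_0>0$, and $B(s_0,r_0)\ge s_0^{j-3}>0$. Hence $\rho\,\varphi_s(s_0,r_0)=\rho A<1$. Since $\rho\,\varphi(s_0,r_0)=s_0$, we have $\rho\,\varphi(s_1,r_0)<s_1$ for $s_1$ slightly larger than $s_0$. By continuity, $z_1\varphi(s_1,z_1y_1)\le s_1$ for $z_1,y_1$ slightly larger than $\rho,\tau$. Now $(*)$ gives $\sigma(z_1,y_1)\le s_1$.

\emph{Step 4: criticality.} Let $z\uparrow\rho$ in $Y=f(z,Y)$ and in $Y_z=f_z+f_yY_z$. This gives $f(\rho,\tau)=\tau$ and $f_y(\rho,\tau)\le1$. If $f_y(\rho,\tau)<1$, then $f(\rho,y_2)<y_2$ for some $y_2\in(\tau,y_1)$, and so $f(z_2,y_2)\le y_2$ for some $z_2\in(\rho,z_1)$. By $(*)$, both $Y$ and $S=\sigma(z,Y)$ would then converge at $z_2$, contrary to the definition of $\rho$.
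\end{proof}

\begin{remark}
The idea that growing derivatives keep the solution away from the boundary of convergence is taken from \cite[Section~3.2]{CDK19}, where the growth is found by singularity analysis. The quantity $A+\sqrt r\,B$ is familiar from the admissibility criterion for Boltzmann maps \cite{Miermont,Budd}.
\end{remark}

\subsection{The Coefficients}

Let $\mathcal B$ be the Banach space of real sequences $\theta=(\theta_k)_{k\in D}$ with $\|\theta\|=\sup_k|\theta_k|/k<\infty$. Fix $\theta\in\mathcal B$ and put $x_k=e^{u\theta_k}$ for $k\in D$. Then $M_n$ becomes
\[
M_n(u)=M_{D,n}\,\E\,e^{u\langle\theta,\X_n\rangle},\qquad\text{where }\langle\theta,\X_n\rangle=\sum_{k\in D}\theta_kX_n^{(k)}.
\]
By Lemma~\ref{Le1}(a), the coefficient of $z^ny^b$ in $f$ or $h$ is in modulus at most $e^{2n\|\theta\||u|}$ times its value at $u=0$. By Lemma~\ref{Le2}, the functions $f(z,y,u)$ and $h(z,y,u)$ are therefore analytic in a neighborhood of $\{|z|\le\rho,\ |y|\le\tau,\ u=0\}$. At $(\rho,\tau,0)$ the derivatives $f_z$, $f_{yy}$ and $h_y$ are positive, by Lemma~\ref{Le1}(b) and \eqref{eqsigma}. Using the values at this point, we set
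\[
c=d\,h_y\sqrt{\frac{\rho f_z}{2\pi f_{yy}}},\qquad \mu(\theta)=\frac{f_u}{\rho f_z}.
\]
Note that $c$ is positive and does not depend on $\theta$.

\begin{pro}\label{Pro2}
There is a real number $\kappa(\theta)$ such that, for every fixed real $\xi$ and for $n\to\infty$ through the multiples of $d$,
\[
M_n(\xi/\sqrt n)\sim c\,n^{-5/2}\rho^{-n}\exp\bigl(\mu(\theta)\,\xi\sqrt n+\kappa(\theta)\,\xi^2/2\bigr).
\]
\end{pro}

The proof is the standard residue argument for a smooth pole, as in \cite{PW}. We give it in full.

\begin{proof}
\emph{Step 1: an integral.} We have $f(0,y,u)=1<\tau$. By Rouch\'e's theorem, for small $z$ and $u$ the function $y-f$ has exactly one zero in $|y|\le\tau$. This zero is simple and equals $Y$. Put $g=zh_z(1-f_y)+zh_yf_z$. Since $Y_z=f_z/(1-f_y)$, the residue of $g/(y-f)$ at $y=Y$ is $z\frac{\mathrm d}{\mathrm dz}h(z,Y,u)$. So \eqref{eqY} gives
\begin{equation}\label{eqres}
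n(n+1)M_n(u)=\frac1{2\pi i}\oint_{|y|=\tau}[z^n]\frac{g}{y-f}\,\mathrm dy .
\end{equation}

\emph{Step 2: the dominant poles.} Suppose that $u=0$, $|z|\le\rho$, $|y|=\tau$ and $f(z,y,0)=y$. Then the triangle inequality $|f(z,y,0)|\le f(\rho,\tau,0)=\tau$ is an equality. Since $f$ has constant term $1$, every monomial $z^ny^b$ of $f$ must take the value $\rho^n\tau^b$. Hence $y=f=\tau$, and then $z^d=\rho^d$ by Lemma~\ref{Le1}(b).

Since $f_z(\rho,\tau,0)>0$, the zeros of $y-f$ near $(\rho,\tau,0)$ are simple and form an analytic graph $z=\zeta(y,u)$. Let $a(y,u)$ be the value of $d\,g/(zf_z)$ at $z=\zeta(y,u)$, so that $a(\tau,0)=d\,h_y$. Then
\begin{equation}\label{eqpolar}
\frac{g}{y-f}-\frac{a(y,u)}{1-(z/\zeta(y,u))^d}
\end{equation}
is analytic at $(\rho,\tau,0)$, because the poles cancel. It is a function of $z^d$, so it is analytic at all points $(z,\tau,0)$ with $z^d=\rho^d$.

Implicit differentiation at $(\tau,0)$ gives $\zeta_y=0$, $\zeta_{yy}=-f_{yy}/f_z$ and $\zeta_u=-f_u/f_z$. All Taylor coefficients of $\zeta$ are real. Hence
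\begin{equation}\label{eqTaylor}
\Lambda(v,u):=\log\frac{\rho}{\zeta(\tau e^{iv},u)}
=\mu(\theta)u+\frac{-\beta v^2+2i\gamma uv+\lambda u^2}2+O(|u|^3+|v|^3),
\end{equation}
where $\gamma$ and $\lambda$ are real and $\beta=\tau^2f_{yy}/(\rho f_z)>0$. Fix $\delta>0$ so small that $\zeta$ and $a$ are analytic near the arc $\Gamma=\{\tau e^{iv}:|v|\le\delta\}$, and that the error term in \eqref{eqTaylor} is at most $\beta v^2/4+O(|u|^3)$ for $|v|\le\delta$. In particular, $|\zeta(y,0)|>\rho$ for $y\in\Gamma\setminus\{\tau\}$.

Thus \eqref{eqpolar} is analytic at every point with $|z|\le\rho$, $y\in\Gamma$ and $u=0$. For $y$ in the closure of the complementary arc, the same holds for $g/(y-f)$ itself. By compactness there is $\rho_1>\rho$ such that both functions remain analytic and bounded for $|z|\le\rho_1$ and small $u$. By Cauchy's estimate they contribute $O(\rho_1^{-n})$ to \eqref{eqres}. For $d\mid n$ we are left with
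\[
n(n+1)M_n(u)=\frac{\rho^{-n}}{2\pi}\int_{-\delta}^{\delta}\tau e^{iv}\,a(\tau e^{iv},u)\,e^{n\Lambda(v,u)}\,\mathrm dv+O(\rho_1^{-n}),
\]
uniformly for small $u$.

\emph{Step 3: Laplace's method.} Put $u=\xi/\sqrt n$ and $v=\nu/\sqrt n$. By \eqref{eqTaylor}, for each fixed $\nu$,
\[
n\Lambda-\mu(\theta)\xi\sqrt n\ \longrightarrow\ \tfrac12\bigl(-\beta\nu^2+2i\gamma\xi\nu+\lambda\xi^2\bigr).
\]
For $|\nu|\le\delta\sqrt n$, the real part of the left-hand side is at most $-\beta\nu^2/4+O(1)$. The term $O(\rho_1^{-n})$ is negligible, and dominated convergence gives
\[
n^{3/2}(n+1)\,\rho^n\,e^{-\mu(\theta)\xi\sqrt n}\,M_n(\xi/\sqrt n)\ \longrightarrow\
\frac{\tau\,d\,h_y}{\sqrt{2\pi\beta}}\,e^{(\lambda-\gamma^2/\beta)\xi^2/2}.
\]
The constant in front is $c$. This is the claim, with $\kappa(\theta)=\lambda-\gamma^2/\beta$.
\end{proof}

Taking $\xi=0$ proves \eqref{eqcount} with $c_D=c$ and $\rho_D=\rho$.

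\begin{remark}
For $D=\{4\}$ we have $f=1+3z^2y^2$ and $h=y^2$. So $\tau=2$, $\rho^2=1/12$ and $c=8\sqrt{2/\pi}$, in agreement with Tutte's count of quadrangulations.
\end{remark}

\section{Central Limit Theorem}\label{sec4}

In this section $n$ runs through the multiples of $d$ with $M_{D,n}>0$.

\subsection{Linear Statistics}

Fix $\theta\in\mathcal B$, and put $U_n=(\langle\theta,\X_n\rangle-\mu(\theta)n)/\sqrt n$. Dividing the estimate of Proposition~\ref{Pro2} by its case $\xi=0$, we get
\[
\E\,e^{\xi U_n}\longrightarrow e^{\kappa(\theta)\xi^2/2}\qquad\text{for all real }\xi.
\]
If moment generating functions converge to a finite limit on an interval around $0$, then the laws converge weakly to a law with that moment generating function \cite{Curtiss}. Hence $\kappa(\theta)\ge0$, and $U_n$ tends to $\mathcal N(0,\kappa(\theta))$ in distribution. Since $\E\,e^{U_n}$ and $\E\,e^{-U_n}$ are bounded, the moments converge as well. In particular $\E U_n\to0$. As $\langle\theta,\Z_n\rangle=U_n-\E U_n$, we obtain
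\begin{equation}\label{eqlinear}
\E\langle\theta,\X_n\rangle=\mu(\theta)n+o(\sqrt n),\qquad
\langle\theta,\Z_n\rangle\Rightarrow\mathcal N(0,\kappa(\theta)),\qquad
\E\langle\theta,\Z_n\rangle^2\to\kappa(\theta).
\end{equation}
If $\theta$ is the $k$-th unit vector, then $f_u=\partial f/\partial x_k$, which is positive by Lemma~\ref{Le1}(b). This proves $\E X_n^{(k)}\sim\mu_kn$ with $\mu_k>0$.

\subsection{Convergence in $\ell^2$}

For each $n$, the map $\theta\mapsto(\E\langle\theta,\Z_n\rangle^2)^{1/2}$ is a seminorm on $\mathcal B$. It is continuous, because it involves only the coordinates $k\le2n$. By \eqref{eqlinear}, these seminorms are bounded at every $\theta$. The uniform boundedness principle therefore provides a constant $C$ with
\[
\E\langle\theta,\Z_n\rangle^2\le C\,\|\theta\|^2\qquad\text{for all $n$ and all }\theta\in\mathcal B .
\]
The $k$-th unit vector has norm $1/k$, so the coordinates of $\Z_n$ satisfy $\E(Z_n^{(k)})^2\le C/k^2$. It follows that
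\[
\sup_n\ \E\sum_{k\in D}\sqrt k\,\bigl(Z_n^{(k)}\bigr)^2\le C\sum_{k\ge1}k^{-3/2}<\infty .
\]
The ellipsoids $\{(b_k):\sum_k\sqrt k\,b_k^2\le L\}$ are compact in $\ell^2$, so Markov's inequality shows that $(\Z_n)$ is tight.

Let $\Z$ be a weak limit along a subsequence. Since $\ell^2\subseteq\mathcal B$, \eqref{eqlinear} shows that $\langle\theta,\Z\rangle$ has law $\mathcal N(0,\kappa(\theta))$ for every $\theta\in\ell^2$. So $\Z$ is centered Gaussian, and its law does not depend on the subsequence. By Prokhorov's theorem the whole sequence converges. This completes the proof of Theorem~\ref{Th1}.\qed

\section{Conclusion}

The argument gives slightly more than Theorem~\ref{Th1}. By \eqref{eqlinear}, every statistic $\sum_k\theta_kX_n^{(k)}$ with $\theta_k=O(k)$ is asymptotically normal, possibly with limiting variance $0$. This includes the total number of vertices, which is not a continuous functional on $\ell^2$ when $D$ is infinite. Moreover, $\operatorname{Var}X_n^{(k)}/n$ converges for each $k$, and is at most $C/k^2$ uniformly in $n$ and $k$.

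We have not treated maps of higher genus, which \cite{CDK16,CDK19} also discuss, since identity \eqref{eqexact} is specific to the sphere.

\end{document}
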